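# One-Sided Locality and Noetherian Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez proved that a monotone map on topologies that preserves Noetherianity has a Noetherian least fixed point, provided that every open set it produces can be computed inside every closed subspace. We show that a one-sided form of this condition is enough. One may well-order the subsets in any way, and test each generator only against the closed sets cut out by earlier sets. A linear order would not suffice. This follows from a necessary and sufficient criterion that holds for all such maps. The new theorem handles gap conditions with ordinal labels on possibly infinite and non-well-founded data, and it contains Kříž's tree theorem.

## 1 Introduction

This paper weakens the hypothesis under which a topology defined as a least fixed point is known to be Noetherian, and describes exactly how such a definition can fail. We begin with the context.

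**Noetherian spaces.** A space is Noetherian when all its subsets are compact. A quasi-order is a well-quasi-order (wqo) exactly when its upwards-closed sets form a Noetherian topology, and the theorems of Higman and Kruskal have topological versions [6, Section 9.7]. Their proofs adapt the minimal bad sequence argument of Nash-Williams [12].

**Topology expanders.** For wqos, Hasegawa [9] and Freund, Rathjen and Weiermann [5] turned this argument into theorems on general recursive datatypes. Lopez [11] gave a topological theorem which requires no structure on the underlying set; see also the exposition [7]. He considers monotone maps $R$ on topologies that preserve Noetherianity. He calls $R$ a *topology expander* when, for every closed set $H$, the trace of $R(\tau)$ on $H$ can be computed from the trace of $\tau$ on $H$. His main theorem says that the least fixed point of a topology expander is Noetherian.

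**Gap conditions.** In a gap embedding of edge-labelled trees, an edge with label $m$ may only be stretched into a path whose labels are all at least $m$. Friedman proved that finite trees with finitely many labels are wqo under such embeddings [13]. Kříž [10] extended this to ordinal labels, settling a conjecture of Friedman. Gap embeddings are a standard tool in structural graph theory; see [2] for a recent use.

Freund obtained the case of finitely many labels by iterating the uniform Kruskal theorem [3]. He also extended the ordinal case to recursive datatypes with finite supports over partial orders [4]. Gap conditions do not fit the hypothesis of [11]: a path with small labels can leave a closed set that was defined using large labels (Example 4.5).

### 1.1 Contributions of this paper

We keep the objects and the conclusion of [11], and relax the hypothesis in two ways.

1. We fix an arbitrary well-ordering of the subsets of the space. A generator $U$ of $R(\tau)$ is tested only against closed sets whose complement is a union of opens that come *before* $U$.
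2. For such a closed set $H$, we do not ask that $U\cap H$ be recovered from the trace of $\tau$ on $H$. A nonempty part of it is enough.

We call the resulting maps *ranked expanders*, and prove that their least fixed points are Noetherian (Corollary 3.8). A topology expander satisfies the new condition for every well-ordering, whereas we need it for only one. The statement becomes false if linear orderings are allowed.

This is a consequence of our main result, Theorem 3.7, which has no locality hypothesis. For any well-ordering, a least fixed point fails to be Noetherian if and only if locality fails at every term of a suitable *increasing* sequence of generators.

As an application, we obtain Noetherian topologies with ordinal gap conditions on arbitrary labelled systems (Theorem 4.2). These include infinite trees over Noetherian alphabets, and Kříž's theorem is a special case. We also characterise the families of guards for which closure under guarded reachability preserves Noetherianity (Theorem 4.6).

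The last step of our proof comes from [11]: one assembles a Noetherian topology from restrictions of the iterates, and applies $R$ to it once. What changes is the choice of the bad sequence. It plays the role of Kříž's minimality principle [10], which Freund [4] showed can be obtained by transfinite recursion. We use a greedy recursion along the given well-ordering, which needs neither finite supports nor countability.

**Outline.** Section 2 recalls the facts we use. Section 3 proves the main result and examines its limits. Section 4 treats gap conditions, and Section 5 treats datatypes given by functors.

## 2 A Short Primer on Noetherian Topologies

A family $\mathcal B$ is a *subbasis* of $\tau$, or *generates* $\tau$, if $\tau$ is the coarsest topology containing $\mathcal B$. The *join* of a family of topologies is the topology generated by their union.

A *bad sequence* in a family $\mathcal B$ of sets is a sequence $(U_k,x_k)_{k\in\mathbb N}$ with
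$$U_k\in\mathcal B,\qquad x_k\in U_k\setminus\bigcup_{j<k}U_j .$$
Subsequences of bad sequences are bad. We often extract a subsequence along which some ordinal parameter is nondecreasing.

**Lemma 2.1** (cf. [6, Lemma 9.7.15]). *Let $\mathcal B$ be a subbasis of $\tau$. Then $\tau$ is Noetherian if and only if there is no bad sequence in $\mathcal B$.*

*Proof.* The points of a bad sequence form a non-compact set. Conversely, let $K$ be non-compact. By Alexander's subbase lemma, $K$ has a cover by members of $\mathcal B$ with no finite subcover. Recursively choose $x_k\in K\setminus\bigcup_{j<k}U_j$ and a member $U_k$ of the cover containing $x_k$. ∎

A topology coarser than a Noetherian one is Noetherian. By the lemma, so are the join of two Noetherian topologies and the inverse image of a Noetherian topology under a map.

The applications also use the following results, for Noetherian spaces $Y$ and $Y'$.

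- The product $Y\times Y'$ is Noetherian [6, Section 9.7].
- The set $Y^*$ of finite words is Noetherian in the topology generated by the sets $Y^*W_1Y^*\cdots W_nY^*$, with $W_i$ open [6, Theorem 9.7.33].
- The set $Y^{<\alpha}$ of words of ordinal length less than $\alpha$ is Noetherian in the coarsest topology in which all products $C_1^{<\beta_1}\cdots C_n^{<\beta_n}$, with $C_i$ closed, are closed [8, Theorem 9.3].

## 3 Refinements and One-Sided Locality

Fix a set $X$. The following notions are from [11].

**Definition 3.1.** A *refinement function* is a monotone map $R$ from topologies on $X$ to topologies on $X$ that preserves Noetherianity.

For $H\subseteq X$, the *restriction* $\tau|H$ is the topology on $X$ whose opens are $X$ and the sets $U\cap H$ with $U\in\tau$.

A refinement function is a *topology expander* if $R(\tau)|H=R(\tau|H)|H$ for every Noetherian $\tau\subseteq R(\tau)$ and every $\tau$-closed set $H$.

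The *iterates* of $R$ are $\tau_0=\{\emptyset,X\}$, $\tau_{\beta+1}=R(\tau_\beta)$, and joins at limit ordinals. They increase, and are eventually equal to the least fixed point $\operatorname{lfp}R$.

We need a name for a single failure of locality.

**Definition 3.2.** Let $H$ be closed in $\tau$ and let $U\in R(\tau)$. We say that $U$ *escapes $H$ at $\tau$* if $U\cap H\neq\emptyset$ and there is no $W\in R(\tau|H)$ with
$$\emptyset\neq W\cap H\subseteq U .$$

If $U\cap H=W\cap H$ for some $W\in R(\tau|H)$, then $U$ does not escape $H$. So a topology expander has no escapes at any Noetherian $\tau\subseteq R(\tau)$.

### 3.1 A single chain of escapes

Very few escapes are enough to destroy Noetherianity.

**Example 3.3.** On $X=\mathbb N$, let $R(\tau)$ be generated by $\{0\}$ and by the sets $\{k+1\}$ such that $\{k\}\in\tau$. A Noetherian topology has finitely many open singletons, so $R$ is a refinement function. Its least fixed point is discrete, hence not Noetherian.

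The generator $\{0\}$ never escapes. A generator $\{k+1\}$ escapes no closed set $H$ containing $k$, because then $\{k\}\in\tau|H$ and so $\{k+1\}\in R(\tau|H)$.

Here $\{k+1\}$ escapes only when $\{k\}$ has been removed, and these exceptions form an infinite chain. We will see that any well-founded pattern of exceptions is harmless.

### 3.2 Ranked expanders

**Definition 3.4.** A refinement function $R$ is a *ranked expander* if there is a well-ordering $\prec$ of the subsets of $X$ with the following property. For every Noetherian $\tau\subseteq R(\tau)$, the topology $R(\tau)$ has a subbasis of sets $U$ that escape, at $\tau$, no closed set of the form
$$X\setminus(V_1\cup\dots\cup V_n),\qquad V_i\in\tau,\quad V_i\prec U .$$

Every topology expander is a ranked expander, for any choice of $\prec$.

**Remark 3.5.** Equivalently, there is a well-founded relation $\lhd$ such that a generator $U$ escapes $X\setminus\bigcup_iV_i$ only if $U\lhd V_i$ for some $i$. Indeed, every well-founded relation extends to a well-ordering; conversely, one can take $\lhd$ to be $\prec$, since $U$ cannot escape a set disjoint from it. Topology expanders satisfy this with $\lhd$ empty.

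Well-foundedness cannot be dropped. The map of Example 3.3 satisfies the condition of Definition 3.4 for a *linear* ordering: put the singletons first, with $\{k+1\}\prec\{k\}$.

### 3.3 Iterating refinement functions

Let $R$ be any refinement function. Fix a well-ordering $\prec$ of the subsets of $X$ and, for each $\beta$, a subbasis $\mathcal L_\beta$ of $\tau_{\beta+1}$. All these choices are arbitrary.

**Definition 3.6.** An *escaping sequence* is a sequence $(\beta_k,U_k,H_k)_{k\in\mathbb N}$ such that, for all $k$:

- **(E1)** $\tau_{\beta_k}$ is Noetherian, $U_k\in\mathcal L_{\beta_k}$, $\beta_k<\beta_{k+1}$ and $U_k\prec U_{k+1}$;
- **(E2)** $X\setminus H_k$ is a finite union of sets $V\in\tau_{\beta_k}$ with $V\prec U_k$, and $H_{k+1}\subseteq H_k\setminus U_k$;
- **(E3)** $U_k$ escapes $H_k$ at $\tau_{\beta_k}$.

**Theorem 3.7 (Main Result).** *The least fixed point of $R$ is Noetherian if and only if there is no escaping sequence.*

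**Corollary 3.8.** *The least fixed point of a ranked expander is Noetherian.*

*Proof.* Take $\prec$ from Definition 3.4. When $\tau_\beta$ is Noetherian, let $\mathcal L_\beta$ be the subbasis given by that definition; otherwise let $\mathcal L_\beta=\tau_{\beta+1}$. Then no triple satisfying (E1) and (E2) can satisfy (E3). ∎

#### 3.3.1 A minimal bad sequence argument along any well-ordering

The core of the proof does not mention $R$.

**Proposition 3.9.** *Let $\alpha$ be a limit ordinal, $\mathcal L$ a family of subsets of $X$ well-ordered by $\prec$, and $d\colon\mathcal L\to\alpha$ a map. For $\beta\le\alpha$, let $\tau_\beta$ be generated by $\{U\in\mathcal L: d(U)<\beta\}$. Assume that $\tau_\beta$ is Noetherian for every $\beta<\alpha$, and that $\tau_\alpha$ is not.*

*Then there are sets $U_k\in\mathcal L$ and $H_k\subseteq X$ such that, with $\beta_k=d(U_k)$:*

1. *$\beta_k<\beta_{k+1}$ and $U_k\prec U_{k+1}$;*
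2. *$X\setminus H_k$ is a finite union of sets $V\in\mathcal L$ with $d(V)<\beta_k$ and $V\prec U_k$;*
3. *$U_k\cap H_k\ne\emptyset$ and $H_{k+1}\subseteq H_k\setminus U_k$;*
4. *the join $\sigma$ of the topologies $\tau_{\beta_k}|H_k$ is Noetherian.*

We keep these hypotheses until the proposition is proved, and call $d(U)$ the *depth* of $U$.

Let $\mathcal Q\subseteq\mathcal L$. A bad sequence $(V_i,y_i)_i$ in $\mathcal L$ is *fresh for $\mathcal Q$* if, for every $i$,
$$y_i\notin V\quad\text{for all }V\in\mathcal Q\text{ with }d(V)\le d(V_i).$$
Define $\mathcal P\subseteq\mathcal L$ by recursion along $\prec$:

> $U\in\mathcal P$ if and only if $U$ is the first set of some bad sequence in $\mathcal L$ that is fresh for $\mathcal P_{\prec U}=\{V\in\mathcal P:V\prec U\}$.

For each $U\in\mathcal P$, choose such a sequence and let $x_U\in U$ be its first point. Thus
$$x_U\notin V\quad\text{whenever }V\in\mathcal P,\ V\prec U\text{ and }d(V)\le d(U).\tag{$*$}$$

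**Lemma 3.10.** *No bad sequence in $\mathcal L$ is fresh for $\mathcal P$.*

*Proof.* Suppose that $(V_i,y_i)_i$ is. It is then fresh for $\mathcal P_{\prec V_0}$, so $V_0\in\mathcal P$. Freshness for $\mathcal P$ now gives $y_0\notin V_0$, a contradiction. ∎

**Lemma 3.11.** *The family $\mathcal P$ is nonempty and has no $\prec$-greatest element. For each $\beta<\alpha$, the family $\mathcal P^\beta=\{V\in\mathcal P:d(V)<\beta\}$ is finite.*

*Proof.* By Lemma 2.1 there is a bad sequence in $\mathcal L$. It is fresh for $\emptyset$, so $\mathcal P\neq\emptyset$ by Lemma 3.10.

Suppose that $U$ is the greatest element of $\mathcal P$. Take a bad sequence that starts with $U$ and is fresh for $\mathcal P_{\prec U}$, and delete its first term. The remaining points lie outside $U$. The remaining sequence is therefore fresh for $\mathcal P_{\prec U}\cup\{U\}=\mathcal P$, contradicting Lemma 3.10.

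If $\mathcal P^\beta$ is infinite, it contains a sequence $V_0\prec V_1\prec\cdots$. After extraction, the depths are nondecreasing. By $(*)$, the sequence $(V_i,x_{V_i})_i$ is bad. Its sets are open in the Noetherian topology $\tau_\beta$, which is impossible. ∎

Call $U\in\mathcal P$ a *record* if $V\prec U$ for every $V\in\mathcal P$ with $d(V)<d(U)$.

**Lemma 3.12.** *For each $\beta<\alpha$, there is a record of depth at least $\beta$.*

*Proof.* Let $\mathcal Q$ be the set of elements of $\mathcal P$ that are strictly above all of $\mathcal P^\beta$. It is nonempty by Lemma 3.11, and disjoint from $\mathcal P^\beta$. Take $U\in\mathcal Q$ of least depth, so that $d(U)\ge\beta$.

If $V\in\mathcal P$ and $d(V)<d(U)$, then $V\notin\mathcal Q$. Hence $V\preceq V'$ for some $V'\in\mathcal P^\beta$, and $V\prec U$. ∎

*Proof of Proposition 3.9.* Since $\alpha$ is a limit ordinal, Lemma 3.12 provides records $U_0,U_1,\dots$ of strictly increasing depths $\beta_0<\beta_1<\cdots$. Put
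$$H_k=X\setminus\bigcup\mathcal P^{\beta_k}.$$
Items 1 and 2 follow from the definition of a record and from Lemma 3.11. By $(*)$ we have $x_{U_k}\in U_k\cap H_k$. Moreover $\mathcal P^{\beta_k}\cup\{U_k\}\subseteq\mathcal P^{\beta_{k+1}}$. This gives item 3.

The topology $\sigma$ is generated by the sets $V\cap H_k$, where either $V=X$, or $V\in\mathcal L$ and $d(V)<\beta_k$. Suppose that $(V_i\cap H_{k_i},y_i)_i$ is a bad sequence of such sets. We may assume that $k_0\le k_1\le\cdots$.

For $j<i$ we have $y_i\in H_{k_i}\subseteq H_{k_j}$, so badness gives $y_i\notin V_j$. In particular no $V_j$ equals $X$, and $(V_i,y_i)_i$ is a bad sequence in $\mathcal L$. Since $y_i\in H_{k_i}$ and $d(V_i)<\beta_{k_i}$, this sequence is fresh for $\mathcal P$. This contradicts Lemma 3.10, and item 4 follows from Lemma 2.1. ∎

*Proof of Theorem 3.7.* Given an escaping sequence, choose $x_k\in U_k\cap H_k$. By (E2), $(U_k,x_k)_k$ is a bad sequence of opens of $\operatorname{lfp}R$, which is therefore not Noetherian.

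Conversely, assume that $\operatorname{lfp}R$ is not Noetherian, and let $\alpha$ be least such that $\tau_\alpha$ is not Noetherian. Then $\alpha$ is a limit ordinal, since $\tau_0$ is Noetherian and $R$ preserves Noetherianity.

Let $\mathcal L=\bigcup_{\beta<\alpha}\mathcal L_\beta$, and let $d(U)$ be the least $\beta$ with $U\in\mathcal L_\beta$. For $\beta\le\alpha$, the iterate $\tau_\beta$ is the join of the $\tau_{\gamma+1}$ with $\gamma<\beta$, so it is generated by the sets of depth less than $\beta$. Proposition 3.9 thus yields a sequence $(\beta_k,U_k,H_k)_k$ satisfying (E1) and (E2), together with a Noetherian topology $\sigma$.

Let $I$ be the set of indices $k$ such that $U_k$ does not escape $H_k$ at $\tau_{\beta_k}$. For $k\in I$, since $U_k\cap H_k\ne\emptyset$, there are an open set
$$W_k\in R(\tau_{\beta_k}|H_k)\subseteq R(\sigma)$$
and a point $z_k\in W_k\cap H_k$, with $W_k\cap H_k\subseteq U_k$. For $j<k$ in $I$,
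$$z_k\in H_k\subseteq H_j\setminus U_j\subseteq H_j\setminus W_j .$$
If $I$ were infinite, $(W_k,z_k)_{k\in I}$ would be a bad sequence in the Noetherian topology $R(\sigma)$. So $I$ is finite, and a tail of $(\beta_k,U_k,H_k)_k$ is an escaping sequence. ∎

The same proof works if $R(\tau|H)$ is replaced in Definition 3.2 by $S(\tau|H)$, for any fixed refinement function $S$. For instance, $S$ may be a finite power of $R$.

### 3.4 Why the exact criterion needs sequences

One might hope that every refinement function with a Noetherian least fixed point is a ranked expander. This is false.

**Example 3.13.** On $X=\mathbb N^2$, put $A_k=\{(x,y):x\ge k\}$ and $B_k=\{(x,y):y\ge k\}$. List $A_1,B_1,A_2,B_2,\dots$ as $G_1,G_2,\dots$. Let $R(\tau)$ be generated by $G_1$ and by the sets $G_{n+1}$ such that $G_n\in\tau$.

Every value of $R$ consists of upwards-closed sets, and is Noetherian by Dickson's lemma. So $R$ is a refinement function with a Noetherian least fixed point. Moreover $G_n\in\tau_n$ for $n\geq1$.

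Every subbasis of $\tau_{n+1}$ contains $G_{n+1}$. Indeed, suppose that $G_{n+1}=A_k$; the case of $B_k$ is symmetric. Some finite intersection of subbasic sets contains $(k,0)$ and lies in $A_k$. Each of these sets contains $A_k$. If all contained it strictly, they would all contain $(k-1,y)$ for large $y$, which is impossible.

Now let $H=X\setminus G_n$. No $G_m$ is open in $\tau_n|H$, so $R(\tau_n|H)=\{\emptyset,A_1,X\}$. The set $G_{n+1}$ meets $H$, but does not contain $(0,0)\in H$. If $A_1\cap H$ is nonempty, it contains $(1,0)\notin G_{n+1}$. Hence $G_{n+1}$ escapes $H$ at $\tau_n$.

Definition 3.4 would therefore force $G_{n+1}\prec G_n$ for all $n\ge1$, so $R$ is not a ranked expander.

## 4 Applications of Ranked Expanders

### 4.1 Gap topologies

Fix an ordinal $\lambda>0$, a set $T$, and put $Y=\lambda\times T$. Let $\operatorname{supp}$ be any map from $T$ to subsets of $Y$. We regard $(l,t')\in\operatorname{supp}(t)$ as an edge from $t$ to $t'$ with label $l$. The resulting graph may have cycles, infinite paths and infinite branching.

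For $m<\lambda$ and $V\subseteq T$, let $\uparrow_mV$ be the set of points from which $V$ can be reached by a possibly empty path whose labels are all at least $m$. Put
$$\langle m,V\rangle=[m,\lambda)\times{\uparrow_m}V .$$

**Definition 4.1.** A *constructor* is a monotone map $F$ from topologies on $Y$ to topologies on $T$ that preserves Noetherianity and has the following *support property*. For every $\tau$, every $H\subseteq Y$ and every $V\in F(\tau)$, some $V'\in F(\tau|H)$ has the same trace as $V$ on
$$T_H=\{t\in T:\operatorname{supp}(t)\subseteq H\}.$$

Given $F$, let $E_{\rm gap}(\tau)$ be the topology on $Y$ generated by the sets $\langle m,V\rangle$ with $m<\lambda$ and $V\in F(\tau)$. The *gap topology* is $\tau_{\rm gap}=\operatorname{lfp}E_{\rm gap}$.

It suffices to check the support property for $V$ in a subbasis. The shape of the generators follows that of Freund's order-theoretic fixed points [4].

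**Theorem 4.2.** *For every constructor $F$, the map $E_{\rm gap}$ is a ranked expander. Hence $\tau_{\rm gap}$ and $F(\tau_{\rm gap})$ are Noetherian.*

*Proof.* Monotonicity is clear. Let $\tau$ be Noetherian, and suppose that the generators $\langle m_k,V_k\rangle$ of $E_{\rm gap}(\tau)$ and the points $(l_k,t_k)$ form a bad sequence. We may assume that $m_0\le m_1\le\cdots$.

Choose $t'_k\in V_k$ reachable from $t_k$ through labels at least $m_k$. Since $F(\tau)$ is Noetherian, $t'_k\in V_j$ for some $j<k$. As $l_k\ge m_k\ge m_j$, we get $(l_k,t_k)\in\langle m_j,V_j\rangle$, a contradiction. So $E_{\rm gap}$ is a refinement function.

A nonempty set of the form $\langle m,W\rangle$, with $W\subseteq T$, determines $m$. Well-order the subsets of $Y$ by listing these sets first, by increasing $m$ and with ties well-ordered arbitrarily, and then all the other sets.

Let $U=\langle p,V\rangle$ be a nonempty generator of $E_{\rm gap}(\tau)$. A closed set cut out by finitely many earlier opens has the form
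$$H=Y\setminus\bigcup_{i}\langle m_i,W_i\rangle,\qquad m_i\le p .$$
Put $C=T\setminus\bigcup_i\uparrow_{m_i}W_i$. We make three observations.

- We have $H\cap([p,\lambda)\times T)=[p,\lambda)\times C$, because $m_i\le p$.
- An edge with label at least $p$ cannot leave $C$, for the same reason.
- We have $C\subseteq T_H$. Indeed, if $\operatorname{supp}(t)$ meets $\langle m_i,W_i\rangle$, then $t\in{\uparrow_{m_i}}W_i$.

By the third observation, some $V'\in F(\tau|H)$ satisfies $V'\cap C=V\cap C$. By the second, ${\uparrow_p}V'\cap C={\uparrow_p}V\cap C$. By the first,
$$\langle p,V'\rangle\cap H=U\cap H .$$
Since $\langle p,V'\rangle\in E_{\rm gap}(\tau|H)$, the set $U$ does not escape $H$. Corollary 3.8 concludes the proof. ∎

### 4.2 Finite and infinite trees

Let $\Sigma$ be a Noetherian space. Let $T$ be a set of rooted trees, finite or infinite, that is closed under taking the subtree at a vertex. Vertices are labelled in $\Sigma$, edges are labelled in $\lambda$, and the children of each vertex are linearly ordered.

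Each child of the root of $t$ determines a pair (edge label, subtree) in $Y$. Let $\operatorname{supp}(t)$ be the set of these pairs. For $O\subseteq\Sigma$ and $W_1,\dots,W_n\subseteq Y$, write $O[W_1,\dots,W_n]$ for the set of trees whose root is labelled in $O$ and has children $c_1<\dots<c_n$ with pairs in $W_1,\dots,W_n$ respectively.

**Lemma 4.3.** *Let $F(\tau)$ be generated by the sets $O[W_1,\dots,W_n]$ with $O$ open in $\Sigma$ and $W_i\in\tau$. Then $F$ is a constructor.*

*Proof.* Monotonicity is clear. For the support property, replace each $W_i$ by $W_i\cap H$.

Given a bad sequence of generators of $F(\tau)$, keep from its $k$-th tree only the root label and finitely many children witnessing membership in the $k$-th generator. This gives a bad sequence of open sets in $\Sigma\times(Y,\tau)^*$. That space is Noetherian when $\tau$ is. ∎

A *pattern* is a finite ordered tree whose vertices are labelled by opens of $\Sigma$ and whose edges are labelled in $\lambda$. For a pattern $s$, define $\mathcal O_s\subseteq T$ recursively. If the root of $s$ has label $O$, and its children give the pairs $(m_1,s_1),\dots,(m_n,s_n)$, put
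$$\mathcal O_s=O\big[\langle m_1,\mathcal O_{s_1}\rangle,\dots,\langle m_n,\mathcal O_{s_n}\rangle\big].$$
Thus $t\in\mathcal O_s$ when $s$ embeds homeomorphically into $t$, root to root and preserving the order of children, subject to two conditions. A vertex labelled $O$ goes to a vertex with label in $O$. An edge labelled $m$ goes to a path whose labels are all at least $m$.

**Corollary 4.4.** *The sets $\mathcal O_s$ generate a Noetherian topology on $T$.*

*Proof.* If $V\in F(\tau_{\rm gap})$, then $\langle m,V\rangle\in\tau_{\rm gap}$. By induction on $s$, every $\mathcal O_s$ therefore belongs to $F(\tau_{\rm gap})$, which is Noetherian by Theorem 4.2. ∎

Kříž's theorem [10] follows. Let $\Sigma$ be a wqo, with the upwards-closed sets as opens, and let $T$ consist of the finite trees. Regard a tree as a pattern by replacing each vertex label by its upward closure, so that $t\in\mathcal O_t$. For any sequence $(t_k)_k$, the sequence $(\mathcal O_{t_k},t_k)_k$ is not bad. Hence some $t_j$ gap-embeds into a later $t_k$.

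The theorem of [11] does not apply to $E_{\rm gap}$, even with two labels.

**Example 4.5.** Take $\lambda=2$, a one-point $\Sigma$, and all finite trees. Let $c$ be the one-vertex tree, and let $a_i$ be the tree with a single edge, labelled $i$.

The first iterate $\tau_1$ contains $\langle1,T\rangle=\{1\}\times T$, so $H=\{0\}\times T$ is closed in $\tau_1$. The open set $U=\langle0,\Sigma[\{1\}\times T]\rangle$ of $E_{\rm gap}(\tau_1)$ contains $(0,a_1)$ but not $(0,a_0)$.

The only open of $\tau_1|H$ that contains $(1,c)$ is $Y$. So every open of $F(\tau_1|H)$ that contains $a_1$ or $c$ also contains $a_0$. Consequently, every open of $E_{\rm gap}(\tau_1|H)$ that contains $(0,a_1)$ also contains $(0,a_0)$. Thus $U\cap H\notin E_{\rm gap}(\tau_1|H)|H$, and $E_{\rm gap}$ is not a topology expander.

### 4.3 Guarded reachability

Let $\Lambda$ be a set of actions and $\mathcal S$ a nonempty family of subsets of $\Lambda$, called *guards*. Consider a transition system with state set $T$ and transitions labelled in $\Lambda$.

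For $B\in\mathcal S$, let $\operatorname{Pre}_B(V)$ be the set of states from which $V$ can be reached by a nonempty path with labels in $B$. Given a topology $\theta$ on $T$, let $\theta^{\mathcal S}$ be the coarsest topology that contains $\theta$ and is closed under every $\operatorname{Pre}_B$.

**Theorem 4.6.** *The following are equivalent.*

1. *The family $\mathcal S$ is well-ordered by reverse inclusion.*
2. *For every transition system over $\Lambda$ and every Noetherian topology $\theta$ on its states, $\theta^{\mathcal S}$ is Noetherian.*

*Proof.* Assume 1, and enumerate $\mathcal S$ as a decreasing family $(B_m)_{m<\lambda}$. Let $(m,t')\in\operatorname{supp}(t)$ when there is a transition from $t$ to $t'$ with label in $B_m$. Let $F(\tau)$ be generated by $\theta$ and the sets
$$\Diamond W=\{t:\operatorname{supp}(t)\cap W\ne\emptyset\},\qquad W\in\tau .$$

From a bad sequence $(\Diamond W_k,t_k)_k$ we get a bad sequence $(W_k,y_k)_k$ by choosing $y_k\in\operatorname{supp}(t_k)\cap W_k$. So $F$ preserves Noetherianity. It is monotone, and $\Diamond W$ agrees with $\Diamond(W\cap H)$ on $T_H$. Hence $F$ is a constructor.

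Now $\operatorname{Pre}_{B_m}(V)=\Diamond\langle m,V\rangle$. So the Noetherian topology $F(\tau_{\rm gap})$ contains $\theta$ and is closed under every $\operatorname{Pre}_B$. It therefore contains $\theta^{\mathcal S}$.

If 1 fails, there are two cases.

- *Two guards $A,B$ are incomparable.* Choose $a\in A\setminus B$ and $b\in B\setminus A$. On $T=\mathbb N$, put a transition from $k+1$ to $k$, labelled $a$ if $k$ is even and $b$ if $k$ is odd. Let $\theta=\{\emptyset,\{0\},T\}$. Applying $\operatorname{Pre}_A$ and $\operatorname{Pre}_B$ alternately to $\{0\}$ produces every singleton.
- *There is a chain of guards $B_0\subsetneq B_1\subsetneq\cdots$.* On $T=\mathbb N\cup\{*\}$, put a transition from $k$ to $*$ with a label in $B_{k+1}\setminus B_k$. Let $\theta$ be trivial. The opens $\operatorname{Pre}_{B_k}(T)=\{0,\dots,k-1\}$ increase strictly.

In both cases $\theta^{\mathcal S}$ is not Noetherian. ∎

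## 5 Consequences on Recursive Datatypes

The divisibility topology of [11] lives on the initial algebra of an analytic functor. Theorem 4.2 adds ordinal gap conditions to it, for arbitrary coalgebras and supports.

Let $G$ be an endofunctor on topological spaces that lifts an endofunctor $G_0$ on sets. Assume that $G$ preserves embeddings and Noetherian spaces. Let $\delta\colon T\to G_0(Y)$ be any map, where $Y=\lambda\times T$. Choose sets $\operatorname{supp}(t)\subseteq Y$ such that $\delta(t)$ lies in the image of $G_0(\operatorname{supp}(t))$.

**Theorem 5.1.** *Let $F(\tau)$ be the inverse image under $\delta$ of the topology of $G(Y,\tau)$. Then $F$ is a constructor, so the associated gap topology is Noetherian.*

*Proof.* We follow the verification given in [11] for the divisibility topology. The map $F$ preserves Noetherianity because $G$ does. If $\tau\subseteq\tau'$, the identity $(Y,\tau')\to(Y,\tau)$ is continuous, and applying $G$ shows that $F(\tau)\subseteq F(\tau')$.

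Let $H\subseteq Y$. The topologies $\tau$ and $\tau|H$ induce the same topology on $H$, so the inclusion $\iota$ of $H$ is an embedding into both spaces. If $V$ is open in $G(Y,\tau)$, then $G(\iota)^{-1}(V)$ is open in $G(H)$. Since $G(\iota)$ is an embedding into $G(Y,\tau|H)$, some open $V'$ of that space has the same inverse image.

For $t\in T_H$, the element $\delta(t)$ lies in the image of $G(\iota)$. Hence $\delta^{-1}(V)$ and $\delta^{-1}(V')$ agree on $T_H$. ∎

With $\lambda=1$ and $T$ the initial algebra of an analytic functor, this is the divisibility topology.

Another instance is $G(Y)=\Sigma\times Y^{<\alpha}$, for a Noetherian space $\Sigma$. This functor preserves Noetherian spaces by the results recalled in Section 2. It preserves embeddings because the trace of $C_1^{<\beta_1}\cdots C_n^{<\beta_n}$ on the words over a subspace is obtained by intersecting each $C_i$ with that subspace. We thus obtain a gap version of the ordinal branching trees of [11], in which infinite branches are also allowed.

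## 6 Concluding Remarks

Locality is needed in one direction only, along a well-ordering of the generators. We end with three comments on the scope of this result.

**Exactness.** Theorem 3.7 is an equivalence for all refinement functions. Its content is the extraction of an escaping sequence, the other direction being immediate. The simpler condition of Definition 3.4 is sufficient but not necessary (Example 3.13), and its well-foundedness requirement cannot be removed (Remark 3.5). Theorem 4.6 quantifies over all transition systems. Restricted classes of trees can tolerate incomparable labels, as Dershowitz and Tzameret showed for wqos [1].

**Logical strength.** Over a weak base theory, the uniform Kruskal theorem is equivalent to $\Pi^1_1$-comprehension [5], whereas its version with ordinal gap conditions is equivalent to $\Pi^1_1$-transfinite recursion [4]. This suggests a similar gap between the theorem of [11] and Corollary 3.8. We have not carried out that analysis.

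**Ordinal invariants.** Like the argument of [11], ours gives no bound on the ordinal rank of the lattice of closed sets of the least fixed point.

## References

1. N. Dershowitz and I. Tzameret. Gap embedding for well-quasi-orderings. *Electronic Notes in Theoretical Computer Science* 84, 2003.
2. M. Dumas and A. Lopez. Well-quasi-ordered classes of bounded clique-width. arXiv:2601.18571, 2026.
3. A. Freund. From Kruskal's theorem to Friedman's gap condition. arXiv:2003.02714, 2020.
4. A. Freund. Reverse mathematics of a uniform Kruskal–Friedman theorem. arXiv:2112.08727, 2021.
5. A. Freund, M. Rathjen and A. Weiermann. Minimal bad sequences are necessary for a uniform Kruskal theorem. arXiv:2001.06380, 2020.
6. J. Goubault-Larrecq. *Non-Hausdorff Topology and Domain Theory*. Cambridge University Press, 2013.
7. J. Goubault-Larrecq. Aliaume Lopez' master theorem of Noetherian spaces. Online supplement to [6], December 2022.
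8. J. Goubault-Larrecq, S. Halfon and A. Lopez. Infinitary Noetherian constructions II. Transfinite words and the regular subword topology. arXiv:2202.05047, 2022.
9. R. Hasegawa. Two applications of analytic functors. *Theoretical Computer Science* 272:113–175, 2002.
10. I. Kříž. Well-quasiordering finite trees with gap-condition. Proof of Harvey Friedman's conjecture. *Annals of Mathematics* 130:215–226, 1989.
11. A. Lopez. Fixed points and Noetherian topologies. arXiv:2207.07614, 2022; also in *FoSSaCS 2023*.
12. C. St. J. A. Nash-Williams. On well-quasi-ordering finite trees. *Proceedings of the Cambridge Philosophical Society* 59:833–835, 1963.
13. S. G. Simpson. Nonprovability of certain combinatorial properties of finite trees. In *Harvey Friedman's Research on the Foundations of Mathematics*, North-Holland, 1985.
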